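\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{cite}

\newcommand{\ad}{^\dagger}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\mte}[3]{\langle #1|#2|#3\rangle}
\newcommand{\HC}{{\mathcal H}}
\newcommand{\KC}{{\mathcal K}}
\newcommand{\NC}{{\mathcal N}}
\newcommand{\one}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\kp}{\kappa}
\DeclareMathOperator{\ran}{ran}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{Stable Quantum Causes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Griffiths' theory of quantum causes requires an exactly consistent family of
histories, whereas imperfect apparatus yields families that are only nearly
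consistent. Dowker and Kent conjectured that a small change in the projectors
will close the gap. We prove this for a pure initial state. If the normalized
decoherence matrix is within $\eta<1$ of the identity in operator norm, then
moving each projector by at most $3\eta$ gives an exactly consistent family
with exactly the same probabilities, whatever the dimension and the number $n$
of times. If the projectors assigned to earlier events may not depend on later
choices, the optimal cost for small $\eta$ is of order $\eta\log n$. It follows
that quantum networks with imperfect records have exact causal models in
Pearl's sense, interventions included. We also locate two limits of the
conjecture. If only the unnormalized interference terms are bounded, by $\ep$,
the optimal cost is of order $\ep^{1/(2n)}$. For a fixed mixed state the cost
need not tend to zero at all.
\end{abstract}

\tableofcontents

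\section{Introduction\label{s1}}

An experimenter who attributes a detector click to an earlier microscopic
event does not withdraw the explanation on learning that the apparatus is
slightly imperfect. A theory of causes should be equally tolerant. The
classical theory \cite{Pearl} has no difficulty here, since a slightly altered
stochastic process is still a stochastic process.

Griffiths \cite{Grff} has carried the classical theory into quantum mechanics
by means of consistent histories. Once a family of histories satisfies the
consistency conditions it has an ordinary probability distribution, from which
earlier causes of later outcomes can be inferred. But these conditions are
equalities. An arbitrarily small imperfection will typically violate them, and
the family then has no probabilities at all. Both this issue and the role of
directed acyclic graphs (DAGs) are left for further study in \cite{Grff}.

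The remedy mentioned there is the proposal of Dowker and Kent \cite{DK} that a
nearly consistent family can be replaced by an exactly consistent one close by.
Their support for it was a count of parameters. Later work has shown how to
replace nearly orthogonal \emph{vectors} by orthogonal ones, and has treated
special models, but to our knowledge no general bound on the change in the
\emph{projectors} has been obtained; see Sec.~\ref{s7}. It is the projectors
that say what the cause was. A theory of causes also needs two things not
demanded in \cite{DK}. The probabilities should be preserved exactly, because
the conditional independences encoded in a DAG are themselves equalities. And
the projector representing an earlier event should not depend on what the
experimenter later decides to do. This paper shows that all of these demands
can be met, and at what cost.

Section~\ref{s2} fixes the notation, and Sec.~\ref{s3} contains three
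elementary examples that limit what any general result can say. The basic
theorem is in Sec.~\ref{s4}. Independence of later choices is the subject of
Sec.~\ref{s5}, which ends with the application to DAGs. Section~\ref{s6}
treats families whose very improbable histories may interfere strongly. Earlier
work is compared in Sec.~\ref{s7}, and Sec.~\ref{s8} has a summary and some
open questions.

\section{Histories\label{s2}}

\subsection{Families and Repairs\label{s2a}}

The Hilbert space $\HC$ is finite-dimensional, the initial state $\psi$ is a
unit vector, and we use the Heisenberg picture. Norms of operators are always
operator norms, and $[a]$ is the projector on a unit vector $a$. A
\emph{family} consists of a projective decomposition of the identity (PDI)
$P^t=\{P^t_a\}$ at each time $t=1,\dots,n$. A string $h=(a_1,\dots,a_t)$ has
the \emph{chain ket} and \emph{weight}
\begin{equation}
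 \psi_h=P^t_{a_t}\cdots P^1_{a_1}\psi,\qquad p(h)=\|\psi_h\|^2 .
\end{equation}
Strings $\al,\bt$ of full length $n$ are \emph{histories}. For any family
\begin{equation}
 \sum_a\psi_{ha}=\psi_h,\qquad \sum_a p(ha)=p(h),
\label{e2}
\end{equation}
so the weights of the histories sum to 1. The family is \emph{consistent} if
$\ip{\psi_\al}{\psi_\bt}=0$ for $\al\ne\bt$. This is the medium decoherence
condition \cite{GMH} used in \cite{Grff,DK}, and when it holds the weights are
the probabilities of the histories.

A \emph{repair} of a family is a consistent family $Q^1,\dots,Q^n$ with the same
initial state and the same labels. Its \emph{cost} is
\begin{equation}
 d=\max_t\,\max_A\Big\|\sum_{a\in A}(Q^t_a-P^t_a)\Big\|,
\end{equation}
where $A$ runs over all sets of labels. Thus a small cost means that every
projector in every single-time event algebra has nearly its original meaning,
in every state.

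\subsection{Measures of Inconsistency\label{s2b}}

Let $G_{\al\bt}=\ip{\psi_\al}{\psi_\bt}/\sqrt{p(\al)p(\bt)}$, with histories of
zero weight omitted. Define the \emph{relative} and \emph{absolute defects}
\begin{equation}
 \eta=\|G-I\|,\qquad \ep=\max_{\al\neq\bt}|\ip{\psi_\al}{\psi_\bt}| .
\end{equation}
The normalization in $G$ is that of Dowker and Halliwell \cite{DH}. Their
criterion $|G_{\al\bt}|\le\gamma$ for $\al\ne\bt$ implies $\eta\le(N-1)\gamma$
when there are $N$ histories.

It helps to think of $G$ as comparing a classical process with a quantum one.
Let $\KC$ be the space of random variables $f(\al)$, with
$\|f\|^2=\sum_\al p(\al)|f(\al)|^2$, and let $\KC_t$ be the subspace of those
that depend only on the first $t$ events. If $\one_h$ is the indicator of the
histories beginning with $h$, the functions $\one_h/\sqrt{p(h)}$, for $h$ of
length $t$ and positive weight, form an orthonormal basis of $\KC_t$. Matrices
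and columns will refer to these bases. The space $\KC_0$ is spanned by the
constant function $\one$. Define $T:\KC\to\HC$ by
\begin{equation}
 Tf=\sum_\al f(\al)\psi_\al .
\label{e5}
\end{equation}
Then $T\one_h=\psi_h$ by \eqref{e2}, $T\one=\psi$, and $T\ad T=G$. The family is
consistent precisely when $T$ is an isometry. Let $T_t$ be the restriction of
$T$ to $\KC_t$. Since $G_t=T_t\ad T_t$ is a compression of $G$, we have
$\|G_t-I\|\le\eta$.

For $\eta<1$, L\"owdin orthogonalization \cite{Low} gives isometries
\begin{equation}
 S_t=T_tG_t^{-1/2},\qquad \|S_t-T_t\|=\|I-G_t^{1/2}\|\le\eta .
\label{e6}
\end{equation}
Chain kets with different last labels are orthogonal, so $G_t$ is block diagonal
in $a_t$. Hence \emph{the column of $S_t$ labeled by $h$ still lies in the range
of $P^t_{a_t}$.}

\section{Simple Examples\label{s3}}

\subsection{Imperfect Path Marker\label{s3a}}

A photon in an interferometer has marked its path, $a$ or $b$, on another
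system, so that $\psi=(\ket a\ket{r_a}+\ket b\ket{r_b})/\sqrt2$, where the
marker states have a small overlap $\ip{r_a}{r_b}=\kp>0$. Use $\{[a],[b]\}$ at
the first time and the output ports $\ket\pm=(\ket a\pm\ket b)/\sqrt2$ at the
second. All four histories have weight $1/4$. The two that end in the same port
have overlap $\pm\kp/4$, so $\eta=\kp$. However small $\kp$ may be, the exact
theory does not allow the path and the port to be discussed together.

The overlap $\mte\psi{[a][+][b]}\psi$ contains three projectors, so a repair
changes it by at most $3d$. Therefore
\begin{equation}
 d\ge\eta/12 ,
\label{e7}
\end{equation}
and no general bound on the cost can be better than linear in $\eta$.

\subsection{Weak Beam Splitters\label{s3b}}

Next let two beams be attenuated repeatedly and then combined. Fix $n\ge2$ and
$0<\dl\le1/\sqrt2$. Starting from orthonormal vectors $a_1,b_1$, put
\begin{align}
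 \psi&=\dl(a_1+b_1)+\sqrt{1-2\dl^2}\,o, &
 c&=\dl(a_{n-1}+b_{n-1})+\sqrt{1-2\dl^2}\,o',\notag\\
 a_t&=\dl a_{t-1}+\sqrt{1-\dl^2}\,a'_t, &
 b_t&=\dl b_{t-1}+\sqrt{1-\dl^2}\,b'_t ,
\end{align}
for $2\le t<n$, where $o,o',a'_t,b'_t$ are further orthonormal vectors. Use the
PDI $\{[a_t],[b_t],I-[a_t]-[b_t]\}$ for $t<n$, and $\{[c],I-[c]\}$ at time $n$.

At each time $t<n$ the nonzero chain kets are $\dl^ta_t$, $\dl^tb_t$, and some
remainders. By induction they are mutually orthogonal, and the remainders are
annihilated by all later rank-one projectors. At the last time the two beams
each produce the chain ket $\dl^nc$. This pair has overlap $\dl^{2n}$, the
corresponding pair ending in $I-[c]$ has overlap $-\dl^{2n}$, and all other
overlaps vanish. Thus $\ep=\dl^{2n}$.

Suppose a repair had $d<\dl/2$. Projectors at a distance less than 1 have equal
rank, so the replacements of $[a_t]$, $[b_t]$, $[c]$ have rank one. Along either
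beam the first of them does not annihilate $\psi$, and the product of two
successive ones has norm at least $\dl-2d>0$. The two histories ending in $c$
then have nonzero chain kets on the same ray, which is inconsistent. Hence
\begin{equation}
 d\ge\tfrac12\,\ep^{1/(2n)} .
\label{e9}
\end{equation}
For $\dl=1/2$ the interference terms are at most $4^{-n}$, yet every repair
costs at least $1/4$. The argument works in an arbitrarily large Hilbert space.
Since $\ep$ and the least cost are continuous in the projectors, a bound of the
same order holds on an open set of families.

\subsection{Half of an Entangled Pair\label{s3c}}

Let Alice and Bob share a maximally entangled state of two systems of dimension
$D=4k$, $k\ge2$. Regard Alice's system as two qubits and a $k$-level system. Let
$E_i$ and $F_l$ be the standard basis projectors of her first and second qubit,
and let $B$ project on $b=(\ket{00}+\ket{11})\ket0/\sqrt2$. Consider the family
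with successive PDIs $\{E_i\}$, $\{B,I-B\}$, $\{F_l\}$.

Overlaps of chain kets are now traces divided by $D$, so they vanish unless the
two histories have the same $i$ and the same $l$. For given $i,l$ the two weights
and the overlap are, after multiplication by $D$,
\begin{equation}
 \tfrac14,\qquad k+\tfrac14-\dl_{il},\qquad
 \mte b{F_l(I-B)E_i}b=\tfrac12\dl_{il}-\tfrac14 .
\end{equation}
Consequently $\eta=1/\sqrt{D-3}$, which is as small as one likes.

Now consider a repair with $d<1$ whose projectors act on Alice's system alone.
The replacement $B'$ of $B$ has rank one, so consistency requires
$B'F'_l(I-B')E'_iB'=0$. Without the primes this product of five projectors has
norm $1/4$. Hence
\begin{equation}
 d\ge1/20\quad\text{for every }D .
\label{e11}
\end{equation}
Equivalently, if Alice's system is regarded as closed, with the fixed mixed
initial state $I/D$, a vanishing relative defect does not imply a vanishing
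cost. A general theorem must therefore use a pure state, and must allow the
small corrections to involve the whole system.

\section{Exactly Consistent Causes\label{s4}}

\subsection{From Vectors to Projectors\label{s4a}}

We need Krein's extension theorem \cite{Krein}: a linear map $B$ from a subspace
of $\HC$ into $\HC$ that satisfies $\ip x{By}=\ip{Bx}y$ on its domain has a
Hermitian extension to $\HC$ with the same norm. The first lemma is that theorem
seen through a Cayley transform.

\begin{lemma}\label{l1}
If $S$ and $V$ are isometries from the same space into $\HC$, there is a unitary
$W$ on $\HC$ with $WS=V$ and $\|W-I\|\le\|V-S\|$.
\end{lemma}

\begin{proof}
Let $s=\|V-S\|$. If $s=2$, any unitary with $WS=V$ will do. Otherwise the identity
$\|(V+S)x\|^2+\|(V-S)x\|^2=4\|x\|^2$ shows that $B(V+S)x=-i(V-S)x$ defines a map
$B$ on $\ran(V+S)$ of norm at most $s/\sqrt{4-s^2}$. It is symmetric, because
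$-i(V+S)\ad(V-S)=-i(S\ad V-V\ad S)$ is Hermitian. Extend it by Krein's theorem
and set $W=(I-iB)^{-1}(I+iB)$. Since $(I+iB)S=(I-iB)V$, we have $WS=V$. Finally
$\|W-I\|=2\|B\|/\sqrt{1+\|B\|^2}\le s$.
\end{proof}

That an orthogonal decomposition of $\psi$ can be generated by \emph{some}
consistent family is familiar from the theory of records \cite{GMH}. The next
lemma keeps that family close to a given one. Each time is treated separately,
so errors do not accumulate.

\begin{lemma}\label{l2}
Let $\phi_\al$ be mutually orthogonal vectors, possibly zero, with sum $\psi$,
and let $\phi_h$ be the sum of those $\phi_\al$ for which $\al$ begins with $h$.
For each $t$ let $V_t$ be the isometry whose columns are the normalized nonzero
$\phi_h$ with $h$ of length $t$. Let $S_t$ be any isometry with the same column
labels whose column $h=(a_1,\dots,a_t)$ lies in $\ran P^t_{a_t}$. Then there is a
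repair $Q^t_a=W_tP^t_aW_t\ad$ with chain kets $\phi_h$. Its cost at time $t$ is at
most $\|V_t-S_t\|$, and the unitary $W_t$ depends only on $S_t$ and $V_t$.
\end{lemma}

\begin{proof}
Choose $W_t$ by Lemma~\ref{l1}, with $W_tS_t=V_t$. For $h$ of length $t-1$ the
vector $\phi_{hb}$ then lies in $\ran Q^t_b$. Since $\phi_h=\sum_b\phi_{hb}$, it
follows that $Q^t_a\phi_h=\phi_{ha}$. By induction the chain kets are the
$\phi_h$, so the new family is consistent. For any projector $P$ and unitary $W$,
\[
 \|WPW\ad-P\|=\max\{\|(I-P)WP\|,\|PW(I-P)\|\}\le\|W-I\|,
\]
which bounds the cost.
\end{proof}

\subsection{Repair Theorem\label{s4b}}

\begin{theorem}\label{t1}
Consider a family with a pure initial state and relative defect $\eta<1$.

(a) It has a repair of cost at most $3\eta$ in which the probability of every
history is exactly $p(\al)$.

(b) It has a repair of cost at most $6\eta$ that leaves the last PDI unchanged,
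and in which every probability conditional on the last event is exactly the one
computed from $p$.
\end{theorem}

\begin{proof}
(a) By \eqref{e6} the unit vector $S_n\one$ is within $\eta$ of $T\one=\psi$.
Lemma~\ref{l1} gives a unitary $R$ with $RS_n\one=\psi$ and $\|R-I\|\le\eta$. Thus
$V=RS_n$ is an isometry with $V\one=\psi$ and $\|V-T\|\le2\eta$. The vectors
$\phi_\al=V\one_\al$ are orthogonal, sum to $\psi$, and have squared norms
$p(\al)$. The isometry $V_t$ of Lemma~\ref{l2} is the restriction of $V$ to
$\KC_t$. With $S_t$ from \eqref{e6},
\begin{equation}
 \|V_t-S_t\|\le\|V-T\|+\|T_t-S_t\|\le3\eta .
\end{equation}

(b) Let $\chi_a$ be the indicator of the event $a_n=a$, omitting those of zero
weight, and let $\lambda_a=\|T\chi_a\|/\|\chi_a\|$, so that
$|\lambda_a-1|\le\eta$. The unit vectors along $S_n\chi_a$ and $T\chi_a$ lie in
$\ran P^n_a$ and differ by at most $2\eta$. Applying Lemma~\ref{l1} within each of
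these subspaces gives a unitary $R$ that commutes with $P^n$, takes the first
vector to the second for every $a$, and has $\|R-I\|\le2\eta$.

Let $\Lambda$ be multiplication by $\lambda_{a_n}$, and put $V=RS_n\Lambda$ and
$\phi_\al=V\one_\al$. These vectors are orthogonal, sum to $\sum_aT\chi_a=\psi$,
and have squared norms $\lambda_{a_n}^2p(\al)$, so conditional probabilities given
$a_n$ are unchanged. Also $\|V-T\|\le4\eta$. The columns of $V$ restricted to
$\KC_t$ are orthogonal, with norms within $\eta$ of 1, so normalizing them changes
this operator by at most $\eta$. With \eqref{e6} this gives
$\|V_t-S_t\|\le6\eta$. At the last time $\phi_\al$ already lies in
$\ran P^n_{a_n}$, so we may take $W_n=I$.
\end{proof}

The bounds do not involve the dimension, the number of times, or the number of
alternatives, and by \eqref{e7} they are optimal up to a constant factor. Part
(a) preserves every conditional independence, and hence every factorization of
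$p$ along a DAG. Part (b) is suited to a measurement. The preparation and the
pointer positions are left alone, and each inference from the pointer to an
earlier cause becomes a valid inference in a single framework, with its original
numerical value.

\section{Causes and Later Choices\label{s5}}

\subsection{Nonanticipating Repairs\label{s5a}}

The construction just given uses the whole family to define $Q^1$. If a
measurement setting is changed at the last moment, the projector representing
the earlier cause changes too, which is unsatisfactory when comparing the
effects of different interventions. Call a rule for repairing families
\emph{nonanticipating} if $Q^t$ depends only on $\psi,P^1,\dots,P^t$. The rule may
also know $n$ and an upper bound $\eta$ on the defect. In the Heisenberg picture
a change in the dynamics after time $t$ affects only later PDIs, so such a rule
leaves $Q^1,\dots,Q^t$ as they were.

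\begin{theorem}\label{t2}
For families with a pure initial state and relative defect at most $\eta$, where
$0<\eta\le1/2$, there is a nonanticipating rule that preserves all the weights
$p(\al)$ and whose cost at time $t$ is at most
\begin{equation}
 2\eta\,\big(1+\lceil\log_2(t+1)\rceil\big).
\label{e13}
\end{equation}
If the system includes an idle qubit, initially in $\ket0$, on which all the
given projectors act trivially, there is also such a rule with cost at most
$\sqrt{8\eta}$ at all times.
\end{theorem}

\begin{proof}
Decompose $\KC_t$ into the $t+1$ blocks $\KC_0$ and $\KC_s\ominus\KC_{s-1}$,
$1\le s\le t$. Call an operator triangular if it maps every $\KC_s$ into itself.
For Hermitian $Y$ let $\Phi(Y)$ be the triangular operator made up of the blocks
of $Y$ above the diagonal and one half of its diagonal blocks. Then
$\Phi(Y)+\Phi(Y)\ad=Y$, and
\begin{equation}
 \|\Phi(Y)\|\le\ell\,\|Y\|,\qquad \ell=\tfrac12+\lceil\log_2(t+1)\rceil .
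\end{equation}
This standard bound \cite{KP} follows by repeatedly halving the list of blocks.
Each round contributes submatrices of $Y$ that occupy disjoint rows and columns,
and hence an operator of norm at most $\|Y\|$.

Given a positive definite $\Gamma$ on $\KC_t$, solve
\begin{equation}
 \frac{dA}{du}=\Phi\big((A\ad)^{-1}(\Gamma-I)A^{-1}\big)A,\qquad A(0)=I .
\label{e15}
\end{equation}
The solution is triangular and satisfies $A\ad A=I+u(\Gamma-I)$, so $A$ and
$A^{-1}$ stay bounded and it exists up to $u=1$. Call its final value
$A[\Gamma]$. This is a form of Cholesky factor: $A[\Gamma]\ad A[\Gamma]=\Gamma$. By
triangularity, the restriction of $A$ to $\KC_{t-1}$ solves \eqref{e15} for the
compression of $\Gamma$ to $\KC_{t-1}$. In particular $A[G_t]$ extends
$A[G_{t-1}]$. Integrating \eqref{e15} gives
\begin{equation}
 \|A[G_t]-I\|\le\ell\int_0^1\frac{\eta\sqrt{1+u\eta}}{1-u\eta}\,du
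 \le\ell\sqrt{3/2}\,\ln\frac1{1-\eta}\le2\ell\eta .
\end{equation}
(For a related logarithmic bound on Cholesky factors see \cite{EM}.)

Put $V_t=T_tA[G_t]^{-1}$. This is an isometry, it extends $V_{t-1}$, it uses no PDI
later than $t$, and $V_0\one=\psi$. Furthermore
$\|V_t-T_t\|=\|I-A[G_t]\|\le2\ell\eta$, so that $\|V_t-S_t\|\le(2\ell+1)\eta$.
Lemma~\ref{l2} with $\phi_\al=V_n\one_\al$ proves \eqref{e13}.

If there is an idle qubit, form $T_t$, $S_t$ and $V_t$ for the rest of the system.
The operator $I-(1-\eta)G_t$ is at least $\eta^2I$, so we can define
\begin{equation}
 V'_t=\sqrt{1-\eta}\;T_t\otimes\ket0+V_t\,A[I-(1-\eta)G_t]\otimes\ket1 .
\end{equation}
These are again isometries, each extending the previous one. With
$S'_t=S_t\otimes\ket0$ we have
$(S'_t)\ad V'_t=\sqrt{1-\eta}\,G_t^{1/2}\ge(1-\eta)I$, whence
$\|V'_t-S'_t\|\le\sqrt{2\eta}$. The case $t=0$ and Lemma~\ref{l1} give a unitary $R$,
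fixed at the outset, with $RV'_0\one=\psi\otimes\ket0$ and $\|R-I\|\le\sqrt{2\eta}$.
Apply Lemma~\ref{l2} to $RV'_t$ and $S'_t$.
\end{proof}

\subsection{The Logarithm Is Necessary\label{s5b}}

Theorem~\ref{t1} has no factor $\log n$, so one might suspect that its presence
in \eqref{e13} is an artifact of the proof. In fact it is forced by ignorance of
the future.

\begin{theorem}\label{t3}
Let $n\ge4$ be even and $\dim\HC\ge n2^n$. For all $\eta>0$ below a threshold
depending only on $n$, every nonanticipating rule has cost greater than
$(\eta/30)\ln(n/2)$ on some $n$-time family with relative defect at most $\eta$.
This holds even if the rule is allowed to change the probabilities.
\end{theorem}

\begin{proof}
Put $r=n-2=2q$ and $\kp=\eta/2\le1/2$, and suppose the cost of some rule never
exceeds $d=(\eta/30)\ln(n/2)$. In this proof the constants in $O(\cdot)$ depend
only on $n$. We use the matrix
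\begin{equation}
 H_{jk}=\frac{i}{\pi(k-j)}\quad(j\ne k),\qquad H_{jj}=0,\qquad 1\le j,k\le r ,
\end{equation}
the usual example of a matrix with a large triangular part \cite{KP}. It is
Hermitian, and $\|H\|\le1$ by Hilbert's inequality \cite{Schur}.

The family will begin with a PDI $\{P_j\}_{j=1}^r$ with weights $1/r$. Next come
binary PDIs $(I\pm Z_t)/2$, $t=1,\dots,r$, with labels $z_t=\pm1$, and then a last
one, $(I\pm Z_*)/2$. Write $Q_j$, $Z'_t$, $Z'_*$ for what the rule returns, and set
\begin{equation}
 y_t=\sqrt r\,Z_tP_t\psi,\qquad x_t=\sqrt r\,Z'_tQ_t\psi .
\end{equation}
Because the rule is nonanticipating, we may choose each PDI knowing the vectors
$x_s$ that belong to the earlier ones.

\emph{Adding one time.} Let $T$ and $G>0$ belong to the family built so far, and
let $M$ be Hermitian with $-G\le M\le G$. Then $Y=TG^{-1}MG^{-1}T\ad$ is a Hermitian
contraction on $\ran T$. Choose a copy $\NC$ of $\ran T$ orthogonal both to
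$\ran T$ and to all the $x_s$ determined so far. There is room, since
$\dim\ran T\le r2^r$. Let $Z$ be the standard unitary dilation
\[
 Z=\begin{pmatrix}Y&\sqrt{I-Y^2}\\ \sqrt{I-Y^2}&-Y\end{pmatrix}
\]
on $\ran T\oplus\NC$, and the identity elsewhere. Then $Z=Z\ad$, $Z^2=I$, and
\begin{equation}
 T\ad\,\frac{I\pm Z}2\,T=\frac{G\pm M}2,\qquad ZTf-TG^{-1}Mf\in\NC .
\label{e20}
\end{equation}

\emph{The family.} For $Z_t$ take $M$ diagonal in $z_1,\dots,z_{t-1}$. As a matrix
in the first label, let its only nonzero entries be
$M_{st}=\overline{M_{ts}}=\kp z_sH_{st}$ for $s<t$. Since $M$ has zero diagonal, the
weights remain uniform. By induction from \eqref{e20}, after this step $G$ is
diagonal in the $z$'s, with entries
\begin{equation}
 G_{jk}=\dl_{jk}+\kp z_jz_kH_{jk}\quad(j,k\le t),
\label{e21}
\end{equation}
and $G_{jk}=\dl_{jk}$ otherwise. Hence $\|G-I\|\le\kp$. The blocks of the new $G$ are
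the old $G\pm M$, so this also verifies the condition $-G\le M\le G$.

For $Z_*$ let $M$ be multiplication by $(-1)^j/2$, which is allowed because
$G\ge I/2$. The matrices $(G\pm M)/2$ have diagonal entries at least $1/4$ and
off-diagonal part $(G-I)/2$. The complete family therefore has relative defect at
most $2\kp=\eta$. Our supposition applies to it, and so $x_t-y_t=O(\kp)$.

\emph{What consistency forces.} Let $f_t$ equal $\sqrt r\,z_t$ when the first label
is $t$, and zero otherwise. Then $y_t=Tf_t$, and \eqref{e21} gives
$\ip{y_j}{y_k}=\dl_{jk}+\kp H_{jk}$. In the same way $x_t$ and $Z'_*x_t$ are linear
combinations of repaired chain kets with first label $t$. Consistency of the
repair thus implies
\begin{equation}
 \ip{x_j}{x_k}=\mte{x_j}{Z'_*}{x_k}=0\qquad(j\ne k).
\label{e22}
\end{equation}
Let $C_{jk}=\ip{y_j}{x_k-y_k}$. By \eqref{e20}, $y_t$ is within $O(\kp)$ of a vector
orthogonal to $x_s$ and $y_s$ for all $s<t$. This gives the first of the relations
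\begin{equation}
 C_{ts}=O(\kp^2),\qquad C_{st}=-\kp H_{st}+O(\kp^2)\qquad(s<t).
\label{e23}
\end{equation}
The second follows from
$0=\ip{x_s}{x_t}=\kp H_{st}+C_{st}+\overline{C_{ts}}+O(\kp^2)$.

\emph{The last time.} By \eqref{e20}, $\mte{y_j}{Z_*}{y_k}=0$ for $j\ne k$, and $Z_*y_j$
equals $(-1)^jy_j/2+O(\kp)$ plus a vector orthogonal to all the $x$'s and $y$'s. For
$j$ odd and $k$ even, in either order, \eqref{e23} then yields
\begin{equation}
 \mte{x_j}{Z_*}{x_k}=\tfrac12\big(\overline{C_{kj}}-C_{jk}\big)+O(\kp^2)
 =\frac{i\kp}{2\pi|j-k|}+O(\kp^2).
\end{equation}
Let $x_{\rm o}$ and $x_{\rm e}$ be the sums of the odd and the even $x_j$, divided by
$\sqrt q$. Their norms are $1+O(\kp)$. There are $r-l$ pairs with $|j-k|=l$ for each
odd $l<r$, and
\[
 \frac1q\sum_{l\ \rm odd}\frac{r-l}{l}=\sum_{s=1}^q\frac2{2s-1}-1
 \ge\sum_{s=1}^q\frac1s\ge\ln(n/2).
\]
Hence $|\mte{x_{\rm o}}{Z_*}{x_{\rm e}}|\ge(\kp/2\pi)\ln(n/2)-O(\kp^2)$. By \eqref{e22} the
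same matrix element of $Z'_*$ vanishes, while $\|Z'_*-Z_*\|\le2d$. Therefore
$d\ge(\eta/8\pi)\ln(n/2)-O(\eta^2)$. As $8\pi<30$, this is a contradiction for small
$\eta$.
\end{proof}

\subsection{Directed Acyclic Graphs\label{s5c}}

Consider a DAG with nodes $v=1,\dots,n$ listed in time order. Each arrow carries a
quantum system with a chosen orthonormal basis. At node $v$ an arbitrary isometry
$U_v$, implemented unitarily with fresh ancillas in a pure state, maps the incoming
systems to the outgoing ones, a readout system with a chosen basis, and a waste
system. No later node acts on the last two. The event $\xi_v$ is the joint basis
label of the outgoing systems and the readout.

Just after this event an environment belonging to $v$ is put, conditionally on
$\xi_v$, in a normalized state $\ket{r_v(\xi_v)}$. These records may be imperfect.
Let $g_v$ be their Gram matrix and $\kp_v=\|g_v-I\|$. An \emph{intervention} at $v$
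replaces $U_v$ by an isometry that sends the inputs to the waste system and emits a
prescribed basis state $\xi_v^*$. We take the ancillas large enough that the same
$\HC$ and $\psi$ serve for all interventions. As in Sec.~\ref{s3a}, the family of
events $\xi_v$ is in general inconsistent.

\begin{corollary}
Suppose $\eta_0=\prod_v(1+\kp_v)-1\le1/2$. For every choice of interventions, on any
set $J$ of nodes, the family has a repair of cost at most
$2\eta_0(1+\lceil\log_2(n+1)\rceil)$ whose probabilities are exactly
\begin{equation}
 \Pr(\xi_1,\dots,\xi_n)=\prod_{v\notin J}p_v(\xi_v\,|\,\xi_{{\rm pa}(v)})
 \prod_{v\in J}\dl_{\xi_v,\xi_v^*}.
\label{e25}
\end{equation}
Here ${\rm pa}(v)$ is the set of parents of $v$, and the conditional distributions
$p_v$ do not depend on the interventions. Two choices of interventions that agree
on the nodes $1,\dots,v$ are assigned identical projectors at those nodes.
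\end{corollary}

\begin{proof}
Given the earlier events, the systems entering $v$ are in a product basis state
$\ket{\xi_{\rm in}}$ fixed by $\xi_{{\rm pa}(v)}$. The weights are therefore given by
\eqref{e25} with $p_v=\|\mte{\xi_v}{U_v}{\xi_{\rm in}}\|^2$, the norm being taken in the
waste space.

After the last record is made, each chain ket is a vector in the remaining systems
tensored with $\bigotimes_v\ket{r_v(\xi_v)}$. Let $G^0$ be the Gram matrix of the
former vectors, normalized. On the histories of positive weight,
$G-I=G^0\circ(\bigotimes_vg_v-I)$, where $\circ$ is the entrywise product. Entrywise
multiplication by a positive semidefinite matrix with unit diagonal does not
increase the norm \cite{Schur}. Thus $\|G-I\|\le\|\bigotimes_vg_v-I\|\le\eta_0$ for
all interventions, and Theorem~\ref{t2} applies.
\end{proof}

Equation \eqref{e25} is the truncated factorization that defines a causal Bayesian
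network \cite{Pearl}. Its consequences, among them $d$-separation and the calculus
of interventions, thus hold exactly for probabilities obtained from exactly
consistent families. Only the projectors are approximate, each being close to the
local projector it replaces.

\section{Rare Histories\label{s6}}

The relative defect gives improbable histories as much importance as probable
ones. If only the absolute defect is small a repair is still possible, and the
example of Sec.~\ref{s3b} turns out to be the worst case.

\begin{theorem}\label{t4}
For $n\ge2$, every $n$-time family with a pure initial state, at most $m$
alternatives per time, and absolute defect $\ep$ has a repair of cost at most
$C_{n,m}\,\ep^{1/(2n)}$, where $C_{n,m}$ does not depend on the dimension. For
$m\ge3$ the exponent cannot be increased.
\end{theorem}

\begin{proof}
The last assertion is \eqref{e9}. For the first, let $\dl=\ep^{1/(2n)}>0$. Constants in
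$O(\cdot)$ now depend only on $n$ and $m$. We may assume $\dl$ is small, since any
commuting family is a repair of cost at most 1.

\emph{Times before $n$.} Call a string of length at most $n-1$ \emph{retained} if each
of its steps multiplies the norm of the chain ket by at least $\dl$. For retained
$h$ put $u_h=\psi_h/\|\psi_h\|$. The letters $g,g'$ will denote retained strings of
length $n-1$. As $\|\psi_g\|\ge\dl^{n-1}$,
\begin{equation}
 |\mte{u_g}{P^n_a}{u_{g'}}|\le\ep/\dl^{2n-2}=\dl^2\qquad(g\ne g').
\label{e26}
\end{equation}
Summing over $a$ shows that the $u_g$ have Gram matrix $I+O(\dl^2)$. L\"owdin
orthogonalization turns them into orthonormal vectors $e_g=u_g+O(\dl^2)$.

For retained $h$, the ket $\psi_h$ is the sum of the $\psi_g$ with $g$ extending $h$,
together with the kets of those extensions that first fail to be retained at their
last step. There are $O(1)$ of the latter, each of norm at most $\dl\|\psi_h\|$. Hence
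\begin{equation}
 \sum_{g\text{ extends }h}\|\psi_g\|\,e_g=\psi_h+O(\dl)\|\psi_h\| .
\label{e27}
\end{equation}
Taking $h$ empty and using Lemma~\ref{l1}, we find a positive number
$\lambda=1+O(\dl)$ and a unitary $R=I+O(\dl)$ such that the orthogonal vectors
$\phi_g=\lambda\|\psi_g\|Re_g$ sum to $\psi$. Assign the zero vector to the other strings
of length $n-1$.

By \eqref{e27}, $\phi_h/\|\phi_h\|=u_h+O(\dl)$ for retained $h$, and $\phi_h=0$ otherwise.
The $u_h$ of a given length $t$ are therefore orthonormal up to $O(\dl)$. Their
L\"owdin orthogonalization provides an $S_t$ as in Lemma~\ref{l2}, with
$\|V_t-S_t\|=O(\dl)$. That lemma gives $Q^1,\dots,Q^{n-1}$, with chain kets $\phi_g$,
at cost $O(\dl)$.

\emph{The last time.} By \eqref{e26}, $\mte{e_g}{P^n_a}{e_{g'}}=O(\dl^2)$ for $g\ne g'$. Let
$X_a$ be the matrix whose columns are those vectors $P^n_ae_g$ that have norm at
least $L\dl$. After normalization these columns have overlaps $O(1)/L^2$, so they are
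linearly independent for a sufficiently large $L=L(n,m)$. Thus
$X_a=U_a(X_a\ad X_a)^{1/2}$, with $U_a$ an isometry into $\ran P^n_a$.

Let $\Delta_a$ be the diagonal part of $X_a\ad X_a$. The inequality
$\|A^{1/2}-B^{1/2}\|\le\|A-B\|^{1/2}$ for positive operators \cite[Sec.~X.1]{Bha} gives
$U_a\Delta_a^{1/2}=X_a+O(\dl)$. Let $w_{ga}$ be the columns of $U_a\Delta_a^{1/2}$, with
$w_{ga}=0$ for the omitted $g$. All these vectors are mutually orthogonal,
$w_{ga}\in\ran P^n_a$, and $w_{ga}=P^n_ae_g+O(\dl)$. Normalizing $\sum_aw_{ga}$ gives
orthonormal vectors $e'_g=e_g+O(\dl)$ with $\mte{e'_g}{P^n_a}{e'_{g'}}=0$ for $g\neq g'$.

By Lemma~\ref{l1} there is a unitary $W=I+O(\dl)$ with $We'_g=Re_g$. Put
$Q^n_a=WP^n_aW\ad$. Then $\mte{\phi_g}{Q^n_a}{\phi_{g'}}=0$ for $g\ne g'$, so the complete
family is consistent.
\end{proof}

\section{Other Approaches\label{s7}}

Dowker and Kent \cite{DK} stated their conjecture for generic families, and
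described their own counting arguments as naive. McElwaine \cite{McE} took
``close'' to mean that probabilities and projectors agree to the order of the
inconsistency. He showed that a small absolute defect does not control the
probability sum rules uniformly over families, bounded their violation using the
Dowker--Halliwell criterion, and observed that a nearly consistent family can have
more histories than a consistent one has room for. Theorem~\ref{t1} establishes
closeness in his sense, for the defect $\eta$ and with no assumption of
genericity. Theorem~\ref{t4} gives the exact exponent for the defect $\ep$.

Craig \cite{Craig} noted that nearly orthogonal vectors lie near orthogonal ones,
and pointed out the remaining difficulty, that the new vectors need not come from
physical histories. Strasberg, Schindler, Wang and Winter \cite{SSWW} seek
orthonormal record states that decompose the wave function with the original
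weights, and study how well this can be done for random and pseudorandom
histories. The vectors $\phi_\al$ in Theorem~\ref{t1}(a) form a decomposition of
their type. What is added here is that such vectors are the chain kets of PDIs
close to the given ones at every time. Halliwell obtained exact consistency for
histories of position and momentum by replacing these with commuting operators,
in a doubled Hilbert space \cite{Hal01} or for suitably decohered states
\cite{Hal05}. His projectors have a direct phase space meaning, which the general
ones constructed here lack.

On the causal side, Ormrod and Barrett \cite{OB} use the influence structure of a
unitary circuit to select families that are exactly consistent. The present
results instead start from the events an experimenter wishes to discuss. We know
of no earlier treatment of nonanticipating repairs.

\section{Summary and Conclusion\label{s8}}

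The theory of causes in \cite{Grff} extends from exactly consistent families to
all families with a pure initial state and a small relative defect $\eta$. The
probabilities need not change, and the projectors need change only by an amount
of order $\eta$. Requiring that the description of the past be independent of
later choices multiplies this by a factor of order $\log n$, which for small
$\eta$ cannot be avoided. With that requirement met, a quantum network with
slightly imperfect records has an exact classical causal model. If only the
absolute defect is controlled the optimal exponent is $1/(2n)$, and for a fixed
mixed state there is no dimension-independent bound that vanishes with the
defect.

Several questions remain. The repaired projectors are close to local ones when the
original projectors are local, but Sec.~\ref{s3c} shows that they cannot always be
exactly local. In particular, the construction of Sec.~\ref{s5c} uses one time
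ordering of the nodes, and the small correction at a node can depend on an
earlier intervention at a distant one. It would be useful to know for which
networks this can be avoided.

Theorem~\ref{t3} concerns small $\eta$ at fixed $n$. We have not determined the
optimal nonanticipating cost when $\eta\log n$ is large, nor whether the idle qubit
in Theorem~\ref{t2} is needed for a bound independent of $n$.

Finally, for many-body systems the results suggest estimating the operator norm of
$G-I$, and not only its individual entries, since a bound on this norm guarantees
an exact framework nearby however long the histories are.

\end{document}
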